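\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\fd}{W_\zeta\text{-}\mathrm{fdmod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

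\begin{document}

\title[Submodules under the Backelin functor]{Submodules under the Backelin functor
and simple Whittaker modules of Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Cheng showed that, on the integral and the strongly typical blocks of the
category $\mc O$ of a basic classical Lie superalgebra, the Backelin functor takes a
simple module to a simple Whittaker module or to zero. We give a short proof, which is
valid for all weights and also covers the strange Lie superalgebras. It rests on one
statement about reductive Lie algebras: if the weights of a module lie in one coset of
the root lattice, then every submodule of its image comes from a submodule. We derive
this from classical results of Kostant by a dimension count. We also give short proofs
of the accompanying Skryabin-type equivalence and super Struktursatz.
\end{abstract}

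\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setup}

\subsubsection{Lie superalgebras}
Let $\g$ be a complex quasi-reductive Lie superalgebra, so that $\g_\oa$ is reductive
and acts semisimply on $\g_\ob$. The main results concern the following two families.
\begin{itemize}
\item[] (Basic classical) $\mf{gl}(m|n)$, $\mf{sl}(m|n)$, $\mf{psl}(n|n)$,
$\mf{osp}(m|2n)$, $D(2,1;\alpha)$, $G(3)$, $F(4)$.
\item[] (Strange) $\mf p(n)$, $[\mf p(n),\mf p(n)]$, $\mf q(n)$, $\mf{sq}(n)$,
$\mf{pq}(n)$, $\mf{psq}(n)$.
\end{itemize}
Modules and submodules are $\Z_2$-graded, and simple modules are listed up to a change
of parity. Fix a triangular decomposition $\g=\mf n^-\oplus\h\oplus\mf n$. Let $\mc O$
be the BGG category and $L(\mu)$ its simple object of highest weight $\mu\in\h_\oa^*$.
We write $\Lambda$ for the set of integral weights of $\g_\oa$, and
$\mc O_{\nu+\Lambda}$ for the subcategory of modules with weights in $\nu+\Lambda$. The
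Weyl group $W$ of $\g_\oa$ acts by $w\cdot\la=w(\la+\rho_\oa)-\rho_\oa$ and by
$w\circ\la=w(\la+\rho)-\rho$, where $\rho_\oa$ and $\rho$ are the Weyl vectors of
$\g_\oa$ and $\g$.

\subsubsection{Simple Whittaker modules}
Fix a character $\zeta$ of $\mf n_\oa$. Let $\Pi_\zeta$ be the set of simple roots of
$\g_\oa$ on whose root spaces $\zeta$ is non-zero, and let $\fl\subseteq\g_\oa$ be the
corresponding Levi subalgebra, with Weyl group $W(\fl)$. The Whittaker category
$\mc N(\zeta)$ consists of the finitely generated $\g$-modules on which the center
$Z(\g_\oa)$ of $U(\g_\oa)$ acts locally finitely and every $x-\zeta(x)$,
$x\in\mf n_\oa$, acts locally nilpotently. For Lie algebras it goes back to Kostant
\cite{Ko78}, McDowell \cite{Mc85} and Mili\v{c}i\'c--Soergel \cite{MS97}.

For $M\in\mc O$ put $\ov M=\prod_\la M_\la$. The \emph{Backelin functor}
$\Gamma=\Gamma_\zeta:\mc O\to\mc N(\zeta)$ is defined by
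\[
\Gamma(M)=\{v\in\ov M\mid (x-\zeta(x))^kv=0\text{ for all }x\in\mf n_\oa
\text{ and }k\gg0\}.
\]
Backelin \cite{Ba97} proved that for Lie algebras it takes a simple module to a simple
module or to zero. This was extended to Lie superalgebras of type I by Chen \cite{Ch21},
and to the case where $\fl$ is a Levi subalgebra of $\g$ itself by Chen and Cheng
\cite{CC22}. In \cite[Theorem A]{CC23} Chen and Cheng treated an arbitrary $\zeta$, for
two kinds of blocks of a basic classical $\g$. For strongly typical blocks they combine
Backelin's theorem with Gorelik's equivalence \cite{Go02}. For $\mc O_{\nu+\Lambda}$
they use Gorelik's equivalence and Khomenko's theory of categories with projective
functors \cite{Kh05} to identify $\Gamma$ with a second functor. That functor is
understood through equivalences with Harish-Chandra bimodules \cite{MS97,Ch21b}. The
later paper \cite{CC25} develops standard Whittaker modules and their multiplicities
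for $\mf q(n)$, and indicates the extension to the basic classical case.

\subsubsection{Goals}
Our aim is a direct proof of \cite[Theorem A]{CC23} that treats all blocks at once. We
then prove the other two main results of \cite{CC23}, so that none of the three depends
on the machinery just described.

\subsection{Main results}

\subsubsection{Classification of simple Whittaker modules}
For basic classical $\g$, a weight $\la$ is \emph{strongly typical} if $\la+\rho$ is
orthogonal to no odd root. Let $\chi_\la$ be its central character and
$\mc N(\zeta)_{\chi_\la}$ the subcategory of modules killed by a power of
$\ker\chi_\la$. For any $\nu$, let $\mc N(\zeta)_{\nu+\Lambda}$ be the Serre
subcategory generated by the composition factors of the modules $\Gamma(L(\mu))$,
$\mu\in\nu+\Lambda$. Let $\Lambda(\nu)$ be the set of $\mu\in\nu+\Lambda$ such that the
root vector $f_\alpha\in\g_\oa^{-\alpha}$ acts freely on $L(\mu)$ for every
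$\alpha\in\Pi_\zeta$.

\begin{thmA}
Let $\g$ be basic classical or strange, and let $\zeta$ be arbitrary. For every
$\mu\in\h_\oa^*$ the module $\Gamma(L(\mu))$ is simple or zero, and every simple object
of $\mc N(\zeta)$ arises in this way. Moreover:
\begin{itemize}
\item[(1)] If $\g$ is basic classical and $\la$ is strongly typical, then the simple
objects of $\mc N(\zeta)_{\chi_\la}$ are the non-zero modules among
$\Gamma(L(w\circ\la))$, $w\in W$.
\item[(2)] Suppose that the stabilizer of $\nu$ for the action $\cdot$ is $W(\fl)$. For
$\mu\in\nu+\Lambda$ we have $\Gamma(L(\mu))\ne0$ if and only if $\mu\in\Lambda(\nu)$.
The modules $\Gamma(L(\mu))$, $\mu\in\Lambda(\nu)$, are pairwise non-isomorphic and are
all the simple objects of $\mc N(\zeta)_{\nu+\Lambda}$.
\end{itemize}
\end{thmA}

Parts (1) and (2) contain \cite[Theorem A]{CC23}. The first assertion answers, for these
Lie superalgebras, the question in \cite[Section 3.1]{CC23} whether a non-zero
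$\Gamma(L(\mu))$ is always simple. We have not found it in the literature in this
generality.

The idea is to show that a submodule $S$ of $\Gamma(M)$ equals $\Gamma(N)$, where $N$
is spanned by the weight components of the vectors in $S$. The subspace $N$ is
automatically a $\g$-submodule, and the equality $S=\Gamma(N)$ can be checked after
restriction to $\fl$. The odd part of $\g$ therefore plays almost no role. Over $\fl$
the equality follows from one dimension count, Proposition \ref{prop::end}. The inputs
are textbook facts on the category $\mc O$ of $\fl$, the Artin--Rees lemma, and the
results of Kostant stated in Section \ref{sect::Ko}. Backelin's theorem on simple
modules is not assumed; it is reproved as the purely even case.

Proposition \ref{prop::end} is a Whittaker form of Soergel's Struktursatz \cite{So90},
cf.\ \cite{Ba97,AB21}, and we claim no novelty for its statement. Related dimension
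formulas for $\fl$-integral weights follow from \cite{MS97,Ch23}. We prove it directly,
for all weights. The link that we use between Whittaker reduction and the centralizer
of a principal nilpotent element is familiar from the work of Bezrukavnikov and
Finkelberg \cite{BF08}.

\subsubsection{A Skryabin-type equivalence}\label{sect::setupB}
Let $\g$ be basic classical, $\mf p(n)$ or $\mf q(n)$. Let $\g=\bigoplus_i\g(i)$ be the
grading defined by a principal $\mf{sl}(2)$-triple $\langle e,h,f\rangle$ in $\g_\oa$.
Define $\zeta\in\g^*$ by $\zeta(\g_\ob)=0$ and $\zeta(x)=(e|x)$ for $x\in\g_\oa$. Here
$(\cdot|\cdot)$ is the standard even invariant form of $\g$ in the basic classical
case, and the trace form of $\g_\oa=\mf{gl}(n)$ otherwise. Choose a maximal isotropic
subspace $\mf k\subseteq\g(-1)$ for the form $\zeta([\cdot,\cdot])$; for $\mf p(n)$ and
$\mf q(n)$ we have $\g(-1)=0$. Put
\[
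\mf m=\mf k\oplus\bigoplus_{i\le-2}\g(i),\qquad
Q_\zeta=U(\g)\otimes_{U(\mf m)}\C_\zeta,\qquad
W_\zeta=\End_{U(\g)}(Q_\zeta)^{\mathrm{op}}.
\]
We choose the triangular decomposition with $\mf n_\oa=\mf m_\oa$, so that
$\fl=\g_\oa$. For a $\g$-module $M$, the space
$\Wh_\zeta(M)=\{v\in M\mid xv=\zeta(x)v\text{ for all }x\in\mf m\}$ is a
$W_\zeta$-module. Let $\fd$ be the category of finite-dimensional $W_\zeta$-modules.

\begin{thmB}[{\cite[Theorem B]{CC23}}]
The functors $\Wh_\zeta$ and $Q_\zeta\otimes_{W_\zeta}-$ are mutually inverse
equivalences between $\mc N(\zeta)$ and $\fd$. Every simple $W_\zeta$-module is finite
dimensional.
\end{thmB}

Our proof is a compressed form of Skryabin's argument \cite{Sk02}, organized by the
Kazhdan grading as in Gan--Ginzburg \cite{GG02}. Other super versions of that argument
are in \cite{Zh14,CC23,CCS24}.

\subsubsection{The Whittaker functor on $\mc O_\Lambda$}
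Keep the setting of Section \ref{sect::setupB}. Let $\nu\in\Lambda$ be fixed by $W$ for
the action $\cdot$, and let $Y_\nu$ be the simple Whittaker $\g_\oa$-module with the
central character of $\nu$. Write $\Ind$ and $\Res$ for induction and restriction
between $\g_\oa$ and $\g$. Let $\fd^1_\Lambda$ be the full subcategory of subquotients
of the modules $\Wh_\zeta(\Ind(E\otimes Y_\nu))$, where $E$ runs over the
finite-dimensional weight $\g_\oa$-modules. Let $\mc I\subseteq\mc O_\Lambda$ be the
Serre subcategory generated by the simple modules whose projective covers are not
injective.

\begin{thmC}[{\cite[Theorem C]{CC23}}]
The functor $\Wh_\zeta\circ\Gamma$ induces an equivalence
$\mc O_\Lambda/\mc I\to\fd^1_\Lambda$. It is fully faithful on the projective objects
of $\mc O_\Lambda$.
\end{thmC}

For type I, results of this kind were obtained earlier in \cite{CCM23}.

\subsection{Structure of the paper}
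Section \ref{sect::pre} records the standard facts that we use. Theorem A is proved in
Section \ref{sect::simple}. Section \ref{sect::W}, which is independent of Section
\ref{sect::simple}, proves Theorem B. Theorem C is deduced in Section \ref{sect::C}.

\section{Preliminaries}\label{sect::pre}

\subsection{The Levi subalgebra and its category $\mc O$}
Write $\fl=\mf n_\fl^-\oplus\h_\oa\oplus\mf n_\fl$ and
$\mf b_\fl=\h_\oa\oplus\mf n_\fl$. Let $\mf z$ be the center of $\fl$, and let $\mf u$
be the nilradical of the parabolic subalgebra $\mf p=\fl+\mf n_\oa$ of $\g_\oa$. Then
$\zeta(\mf u)=0$, and $\zeta$ is non-zero on every simple root space of $\fl$. Let $R$
and $R_\fl$ be the root lattices of $\g_\oa$ and $\fl$. Since $\Pi_\zeta$ consists of
simple roots,
\begin{equation}\label{eq::lattice}
R_\fl=\{\gamma\in R\mid \gamma(\mf z)=0\}.
\end{equation}
A weight $\mu$ is \emph{$\fl$-integral} if $\langle\mu,\alpha^\vee\rangle\in\Z$ for all
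$\alpha\in\Pi_\zeta$.

Let $\Delta(\la)$ be the Verma module in the BGG category $\mc O(\fl)$. Let $\tau$ be
the Chevalley anti-involution, which fixes $Z(\fl)$ pointwise, and let
$X\mapsto X^\vee$ be the associated duality. The letters $E,F$ denote
finite-dimensional weight modules. We use the following facts from
\cite[Chapters 3 and 4]{Hu08}.
\begin{itemize}
\item[(O1)] $\Delta(\la)$ is projective if $\la$ is dominant, and simple if $\la$ is
anti-dominant. Projective modules are free over $U(\mf n_\fl^-)$.
\item[(O2)] $F\otimes\Delta(\la)\cong U(\fl)\otimes_{U(\mf b_\fl)}(F\otimes\C_\la)$ has
a Verma flag in which $\Delta(\la+\gamma)$ occurs $\dim F_\gamma$ times.
\item[(O3)] If the weights of $M\in\mc O(\fl)$ lie in one coset of $R_\fl$, then $M$ is
a quotient of a projective module $E\otimes\Delta(\la)$, where $\la$ is dominant and
the weights of $E$ lie in $R_\fl$.
\end{itemize}
To see (O3), let $\mu_i$ be the highest weights of the composition factors of $M$.
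Choose a dominant $\la$ in the coset with all $\la-\mu_i$ dominant integral, and let
$E$ be the sum of the simple modules with lowest weights $\mu_i-\la$.

\subsection{Kostant's theorems}\label{sect::Ko}
For an $\fl$-module $V$ let
$\Wh^0(V)=\{v\in V\mid xv=\zeta(x)v\text{ for all }x\in\mf n_\fl\}$. We identify $\fl$
with $\fl^*$ by a non-degenerate invariant form $(\cdot,\cdot)$.
\begin{itemize}
\item[(K1)] $\Wh^0$ is an equivalence from the category of $\fl$-modules on which all
$x-\zeta(x)$, $x\in\mf n_\fl$, act locally nilpotently, to the category of
$Z(\fl)$-modules. See \cite{Ko78}, and \cite{Sk02} for this formulation.
\item[(K2)] Let $e$ be a principal nilpotent element of $\fl$, with centralizer
$\fl^e$. The gradients $dp(e)$ of the homogeneous invariant polynomials $p$ on $\fl$
span $\fl^e$. If the weights of $F$ lie in $R_\fl$, then $\dim F/\fl^eF=\dim F_0$. See
\cite[Theorem 9 and Section 5]{Ko63}.
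\end{itemize}
By (K1), the simple objects of the category in (K1) correspond to the characters of
$Z(\fl)$. We write $Y_\la$ for the one with the central character of $\Delta(\la)$.
Since $Z(\fl)$ is commutative, (K1) also gives:
\begin{equation}\label{eq::sub}
\text{each simple quotient of a finite-length object also embeds into it.}
\end{equation}

\subsection{The Backelin functor}
We write $\Gamma$ also for the Backelin functors of $\g_\oa$ and $\fl$. Clearly
$\Gamma$ commutes with $\Res$. The next lemma is known \cite{Ba97,AB21,Ch21}; we
include a proof for completeness.

\begin{lem}\label{lem::basic}
\begin{itemize}
\item[(1)] $\Gamma$ is exact, and it commutes with $E\otimes-$ and with $\Ind$.
\item[(2)] Let $M=\bigoplus_cM^c$ be the decomposition of $M\in\mc O$ into
$\mf z$-weight spaces. Then $M^c\in\mc O(\fl)$ and $\Gamma(M)=\bigoplus_c\Gamma(M^c)$.
\item[(3)] $\Gamma$ takes $\mc O(\fl)$ to modules of finite length, and
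$\Gamma(\Delta(\la))\cong\Gamma(\Delta(\la)^\vee)\cong Y_\la$.
\item[(4)] $\Gamma(U(\g)\otimes_{U(\mf p)}\Delta(\la))\cong
U(\g)\otimes_{U(\mf p)}Y_\la$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We argue for $\g_\oa$; the case of $\fl$ is the same. Let $J$ be the kernel of the
character $\zeta\circ\tau$ of $U(\mf n_\oa^-)$. The completion of $X^\vee$ is the full
dual $X^*$, and the PBW theorem gives $\Gamma(X^\vee)=\bigcup_k(X/J^kX)^*$. The module
$X$ is finitely generated over $U(\mf n_\oa^-)$. So exactness follows from the
Artin--Rees lemma for nilpotent Lie algebras \cite{McC67}: for $X'\subseteq X$ and any
$k$, we have $X'\cap J^mX\subseteq J^kX'$ when $m\gg0$.

Next, $\ov{E\otimes M}=E\otimes\ov M$, and $\mf n_\oa$ acts nilpotently on $E$. Hence
$E\otimes\Gamma(M)\subseteq\Gamma(E\otimes M)$, and contraction with $E^*$ gives the
reverse inclusion. The claim for $\Ind$ follows, because
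$\Res\Ind M\cong\bigwedge\g_\ob\otimes M$.

(2) The first claim is clear for Verma modules of $\g_\oa$, and hence holds in general.
A power of $\mf u$ kills $\ov{M^c}$, so $\Gamma(M^c)\subseteq\Gamma(M)$. Conversely,
each $v\in\Gamma(M)$ is killed by some $\mf u^k$, and so are its weight components. The
subspace of $M$ killed by $\mf u^k$ is dual to $M^\vee/\tau(\mf u)^kM^\vee$. This is a
finitely generated $\fl$-module, so it has finitely many $\mf z$-weights. Thus $v$ is a
finite sum of $\mf z$-weight vectors of $\Gamma(M)$.

(3) From now on let $J$ denote the kernel of $\zeta\circ\tau$ in $U(\mf n_\fl^-)$. For
$X\in\mc O(\fl)$ we have an isomorphism of $Z(\fl)$-modules
\begin{equation}\label{eq::coinv}
\Wh^0(\Gamma(X^\vee))\cong(X/JX)^*.
\end{equation}
This space is finite dimensional, and it is a line for $X=\Delta(\la)$. Now apply (K1),
and note that $\Delta(\la)$ and $\Delta(\la)^\vee$ have the same composition factors.

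(4) Each $\mf z$-weight space of $U(\g)\otimes_{U(\mf p)}\Delta(\la)$ has the form
$E\otimes\Delta(\la)$. By (1)--(3), the natural map from the right side to the left
side is bijective.
\end{proof}

\section{Simple objects in $\mc N(\zeta)$}\label{sect::simple}

\subsection{A dimension count}

\begin{prop}\label{prop::end}
Let $P\in\mc O(\fl)$ be projective, with weights in one coset of $R_\fl$. Then
$\Gamma:\End_\fl(P)\to\End_\fl(\Gamma(P))$ is bijective.
\end{prop}

\begin{proof}
By (O3) we may assume that $P=E\otimes\Delta$, where $\Delta=\Delta(\la)$ is projective
and $E$ has weights in $R_\fl$. Put $F=E^*\otimes E$ and $Y=\Gamma(\Delta)$. By
adjunction, the map in question is
\[
\Gamma:\Hom_\fl(\Delta,F\otimes\Delta)\longrightarrow\Hom_\fl(Y,F\otimes Y).
\]
A non-zero map $\Delta\to F\otimes\Delta$ is injective, since $F\otimes\Delta$ is free
over the domain $U(\mf n_\fl^-)$. As $Y\neq0$, the displayed map is injective. Its
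source has dimension at least $\dim F_0$, by (O2) and the projectivity of $\Delta$. It
therefore suffices to prove that
\begin{equation}\label{eq::bound}
\dim\Hom_\fl(Y,F\otimes Y)\le\dim F_0.
\end{equation}

Let $\chi$ be the central character of $Y$, and put $X=F\otimes\Delta$. We have
$F\otimes Y\cong\Gamma(X^\vee)$ by Lemma \ref{lem::basic}. By (K1) and
\eqref{eq::coinv}, the space in \eqref{eq::bound} is dual to $X/(JX+(\ker\chi)X)$. By
(O2) we may identify $X/JX$ with the $\mf b_\fl$-module $F\otimes\C_\la$, which we
again denote by $F$. An element $z\in Z(\fl)$ acts on it as the unique
$z'\in U(\mf b_\fl)$ with $z-z'\in JU(\fl)$. We must therefore bound the dimension of
\[
\ov F=F\Big/\sum_{z\in Z(\fl)}(z'-\chi(z))F .
\]

Grade $F$ by the height of weights. Define $e\in\mf n_\fl$ by
$(e,y)=\zeta(\tau(y))$ for $y\in\mf n_\fl^-$. It is a sum of non-zero simple root
vectors, one for each simple root, so it is a principal nilpotent element. Let $p$ be a
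homogeneous invariant of degree $d\ge2$, and choose $z\in Z(\fl)$ with symbol $p$.
Expand $z$ in PBW monomials, each consisting of $a$ negative root vectors followed by
$b$ weight vectors of $\mf b_\fl$. Each monomial has weight zero and satisfies
$a+b\le d$. It contributes to $z'$ only if its first $a$ factors belong to negative
simple roots, and then its contribution raises the height by $a$. The case $a=d$ is
impossible, and $a=d-1$ forces $b=1$. The terms with $(a,b)=(d-1,1)$ are read off from
$p$, and their contributions add up to the gradient of $p$ at $e$. Thus
\[
z'-\chi(z)=dp(e)+(\text{terms raising the height by less than }d-1),
\]
where $dp(e)$ is homogeneous of height $d-1$.

The invariants of degree one give $\mf z$, which acts on the $\fl$-module $F$ by zero.
So (K2) shows that $\fl^eF$ is the sum of the graded subspaces $dp(e)F$ with $d\geq2$.
By the last display, each homogeneous vector of $\fl^eF$ is congruent in $\ov F$ to a
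sum of vectors of smaller height. By induction on the height, a graded complement to
$\fl^eF$ spans $\ov F$. Hence $\dim\ov F\le\dim F/\fl^eF=\dim F_0$ by (K2), which is
\eqref{eq::bound}.
\end{proof}

\subsection{Submodules of $\Gamma(M)$}

\begin{lem}\label{lem::subl}
If the weights of $M\in\mc O(\fl)$ lie in one coset of $R_\fl$, then every submodule
$S$ of $\Gamma(M)$ equals $\Gamma(N)$ for some submodule $N$ of $M$.
\end{lem}

\begin{proof}
By induction on the length of $\Gamma(M)$, it suffices to treat a maximal submodule
$S$. Choose a surjection $\pi:P\to M$ as in (O3). The simple module $\Gamma(M)/S$ is a
quotient of $\Gamma(P)$, so it embeds into $\Gamma(P)$ by \eqref{eq::sub}. Hence the
preimage of $S$ in $\Gamma(P)$ is the kernel of an endomorphism of $\Gamma(P)$. By
Proposition \ref{prop::end} this endomorphism is $\Gamma(\phi)$ for some
$\phi\in\End_\fl(P)$. By exactness, $S=\Gamma(\pi(\ker\phi))$.
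\end{proof}

The hypothesis on weights is needed. For $\fl=\mf{sl}(2)$ and non-integral $\mu$, the
module $\Delta(\mu)\oplus\Delta(-\mu-2)$ has four submodules, while its image
$Y_\mu\oplus Y_\mu$ has infinitely many.

We now return to $\g$. Decompose $M\in\mc O$ as $M=\bigoplus_jM_j$ according to parity
and to generalized characters of $Z(\fl)$. Each $M_j$ lies in one $\mf z$-weight space,
so $M_j\in\mc O(\fl)$. Call $M$ \emph{unmixed} if the weights of each $M_j$ lie in one
coset of $R_\fl$.

\begin{thm}\label{thm::sub}
Let $\g$ be quasi-reductive and let $M\in\mc O$ be unmixed. Then every $\g$-submodule
$S$ of $\Gamma(M)$ equals $\Gamma(N)$ for some $\g$-submodule $N$ of $M$.
\end{thm}

\begin{proof}
Let $N\subseteq M$ be the span of the weight components of all vectors in $S$. It is a
$\g$-submodule, because $\g$ is spanned by weight vectors. Clearly
$S\subseteq\Gamma(N)$. By Lemma \ref{lem::basic}(2) we have
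$S=\bigoplus_j(S\cap\Gamma(M_j))$, and by Lemma \ref{lem::subl} we have
$S\cap\Gamma(M_j)=\Gamma(N_j)$ for some $\fl$-submodules $N_j\subseteq M_j$. Then
$N\subseteq\bigoplus_jN_j$, so $\Gamma(N)\subseteq\bigoplus_j\Gamma(N_j)=S$.
\end{proof}

\begin{lem}\label{lem::unmixed}
A module $M\in\mc O$ is unmixed in each of the following cases:
\begin{itemize}
\item[(a)] all weights of $M$ are $\fl$-integral;
\item[(b)] $M$ is simple, and the sum of any two weights of $\g_\ob$ lies in $R$.
\end{itemize}
\end{lem}

\begin{proof}
The highest weights of the composition factors of $M_j$ lie in one dot-orbit of
$W(\fl)$. In case (a) this orbit lies in one coset of $R_\fl$. In case (b), $M$ is
generated by a homogeneous weight vector, so weight vectors of the same parity have
weights congruent modulo $R$. The weights of $M_j$ also agree on $\mf z$, so they are
congruent modulo $R_\fl$ by \eqref{eq::lattice}.
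\end{proof}

\begin{cor}\label{cor::quot}
Let $\nu$ be $\fl$-integral. Then $\Gamma$ induces an equivalence from the Serre
quotient $\mc O_{\nu+\Lambda}/\ker\Gamma$ onto a full subcategory of $\mc N(\zeta)$
that is closed under subquotients.
\end{cor}

\begin{proof}
All objects of $\mc O_{\nu+\Lambda}$ are unmixed, so the essential image is closed
under subquotients by Theorem \ref{thm::sub}. The induced functor is exact and kills no
non-zero object, so it is faithful. The graph of a map
$\phi:\Gamma(M)\to\Gamma(M')$ equals $\Gamma(N)$ for some $N\subseteq M\oplus M'$. Let
$\pi,\pi'$ be the projections of $N$ to $M,M'$. Since $\Gamma(\pi)$ is bijective, $\pi$
is invertible in the quotient category, and $\phi$ is the image of $\pi'\pi^{-1}$.
\end{proof}

\subsection{Proof of Theorem A}
We first determine when $\Gamma(L)$ vanishes.

\begin{lem}\label{lem::nonzero}
For a simple $L\in\mc O$ with $\fl$-integral weights, the following are equivalent:
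{\rm(i)} $\Gamma(L)\ne0$; {\rm(ii)} $f_\alpha$ acts freely on $L$ for all
$\alpha\in\Pi_\zeta$; {\rm(iii)} $L$ contains a Verma module of $\fl$.
\end{lem}

\begin{proof}
Suppose that (ii) fails for $\alpha$. The vectors killed by a power of $f_\alpha$ form
a non-zero submodule, so $f_\alpha$ is locally nilpotent on $L$. Then every
$\alpha$-string of weights of $L$ is finite, and $e_\alpha\in\g_\oa^\alpha$ is
nilpotent on each string. Since $\zeta(e_\alpha)\neq0$, the operator
$e_\alpha-\zeta(e_\alpha)$ is injective on $\ov L$, so $\Gamma(L)=0$. If (ii) holds,
the highest weight of a simple $\fl$-submodule of $L$ pairs to a negative integer with
each $\alpha^\vee$, $\alpha\in\Pi_\zeta$. It is therefore anti-dominant, and (iii)
follows from (O1). Finally, (iii) implies (i) by Lemma \ref{lem::basic}.
\end{proof}

\begin{proof}[Proof of Theorem A]
\emph{Simplicity.} Let $L\in\mc O$ be simple. Suppose first that $\g$ is not of type I.
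Then either $\g$ is of queer type and the weights of $\g_\ob$ lie in $R$, or $\g_\ob$
is a simple self-dual $\g_\oa$-module. In both cases Lemma \ref{lem::unmixed}(b)
applies, so $\Gamma(L)$ is simple or zero by Theorem \ref{thm::sub}. The same argument
applies when $\g$ is purely even.

For type I, that is, for $\mf{gl}$, $\mf{sl}$, $\mf{psl}$, $\mf{osp}(2|2n)$ and the
periplectic algebras, we reduce to the even case (compare \cite{Ch21}). Here
$\g=\g_{-1}\oplus\g_\oa\oplus\g_1$, and $\g_{\pm1}$ act nilpotently on every module.
Let $V=L^{\g_1}\neq0$. Every non-zero $\g_\oa$-submodule $V'\subseteq V$ satisfies
$L=V'+\g_{-1}L$, whereas $L\neq\g_{-1}L$. Hence $V\cap\g_{-1}L=0$ and $V$ is simple. A
non-zero submodule $S\subseteq\Gamma(L)$ contains a non-zero $\g_1$-invariant vector,
which lies in $\Gamma(V)$. By the even case, $S\supseteq\Gamma(V)$. Applying $\Gamma$
to the surjection $\Ind V\to L$ shows that $\Gamma(V)$ generates $\Gamma(L)$. So
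$S=\Gamma(L)$.

\emph{Exhaustion.} Let $S\in\mc N(\zeta)$ be simple. The algebra $Z(\g_\oa)$ acts on
the $\fl$-module $S^{\mf u}\ne0$ through the Harish-Chandra homomorphism
$Z(\g_\oa)\to Z(\fl)$, which is finite. So $Z(\fl)$ acts locally finitely on
$S^{\mf u}$, and $S^{\mf u}$ contains some $Y_\la$ by (K1). Thus $S$ is a quotient of
$U(\g)\otimes_{U(\mf p)}Y_\la$, which lies in the image of $\Gamma$ by Lemma
\ref{lem::basic}(4). By exactness, $S$ is a composition factor of some
$\Gamma(L(\mu))$, and hence is isomorphic to it.

\emph{Part (1).} The center $Z(\g)$ acts on $\Gamma(L(\mu))$ by $\chi_\mu$. For
strongly typical $\la$, the standard description of central characters says that
$\chi_\mu=\chi_\la$ if and only if $\mu\in W\circ\la$; see \cite[Section 13.1]{Mu12}
and \cite{Go02}.

\emph{Part (2).} We have $\langle\nu,\alpha^\vee\rangle=-1$ for $\alpha\in\Pi_\zeta$,
so $\nu$ is $\fl$-integral. Lemma \ref{lem::nonzero} gives the criterion for
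$\Gamma(L(\mu))\neq0$. Non-isomorphic simple modules that survive in a Serre quotient
remain non-isomorphic there, so Corollary \ref{cor::quot} shows that the listed modules
are pairwise non-isomorphic. They exhaust the simple objects of
$\mc N(\zeta)_{\nu+\Lambda}$ by the definition of this category.
\end{proof}

\section{Principal finite $W$-superalgebras}\label{sect::W}

In this section and the next we work in the setting of Section \ref{sect::setupB}. Note
that $\zeta$ vanishes on $\g(i)$ for $i\ne-2$.

\subsection{Non-degeneracy}

\begin{lem}\label{lem::nd}
If $u\in\mf m$ and $\zeta([u,\g])=0$, then $u=0$.
\end{lem}

\begin{proof}
We may assume that $u$ is homogeneous. If $\g$ is basic classical or $u$ is even, the
hypothesis puts $[e,u]$ in the radical of $(\cdot|\cdot)$, which is central. Since $u$
has negative degree, $\mf{sl}(2)$-theory gives $u=0$.

It remains to treat odd $u$ in the usual matrix realizations of $\mf q(n)$ and
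$\mf p(n)$. Here $e=\sum_aE_{a+1,a}$, and $\zeta(x)=\tr(eA)$, where $A$ is the upper
left block of $x$. Matrix entries with an index outside $\{1,\dots,n\}$ are read as
zero.

For $\mf q(n)$, let $B$ be the off-diagonal block of $u$; it is supported on $a<b$. The
hypothesis says that $eB+Be=0$, that is, $B_{a-1,b}=-B_{a,b+1}$. This forces $B_{ab}=0$
for $a<b$.

For $\mf p(n)$, the element $u$ has a symmetric upper block $B$ supported on
$a+b\le n$, and a skew-symmetric lower block $C$ supported on $a+b\ge n+2$. The
hypothesis says that $eB$ is symmetric and $Ce$ is skew-symmetric, that is,
$B_{a-1,b}=B_{a,b-1}$ and $C_{a,b+1}=C_{a+1,b}$. Following each anti-diagonal to the
boundary gives $B=C=0$.
\end{proof}

\subsection{Exactness of the Whittaker functor}
Let $A=U(\mf m)$, graded so that $\mf m\cap\g(-d)$ has degree $d$. It acts on every
$\g$-module by $u*v=uv-\zeta(u)v$ for $u\in\mf m$. Let $\mc C$ be the category of
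$\g$-modules on which every $u-\zeta(u)$ is locally nilpotent. By the PBW theorem, each
vector of such a module is killed by $A_{>k}$ for some $k$. The category $\mc C$
contains $Q_\zeta$. It also contains $\mc N(\zeta)$, since for odd $u\in\mf m$ we have
$2u^2=[u,u]$ and $\zeta([u,u])=0$. Let $1_\zeta$ be the generator of $Q_\zeta$.

\begin{lem}\label{lem::dual}
For every $k>0$ and $\varphi\in A_k^*$ there is $y\in U(\g)$ such that
$A_{>k}*y1_\zeta=0$ and $a*y1_\zeta=\varphi(a)1_\zeta$ for all $a\in A_k$.
\end{lem}

\begin{proof}
We first claim that, if $y_i\in\g(k_i-2)$ and $\sum_ik_i\le0$, then
\begin{equation}\label{eq::kazhdan}
y_1\cdots y_r1_\zeta=\zeta(y_1)\cdots\zeta(y_r)1_\zeta .
\end{equation}
This is clear if all $k_i$ are zero. Otherwise some $k_i$ is negative. Move that $y_i$
to the right, where it kills $1_\zeta$. The commutator terms are shorter products with
negative $\sum k_i$, so they vanish by induction on $r$.

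The coproduct makes the graded dual $\bigoplus_kA_k^*$ an algebra, and symmetrization
identifies it with the supersymmetric algebra $S(\mf m^*)$. For $x\in\g(d-2)$ with
$d\ge1$, define $\varphi_x\in A_d^*$ by $\varphi_x(a)=\zeta((\ad a)x)$. The linear
terms of these homogeneous elements span $\mf m^*$ by Lemma \ref{lem::nd}, so the
$\varphi_x$ generate the algebra. We may therefore assume that
$\varphi=\varphi_{x_1}\cdots\varphi_{x_r}$, with $x_i$ homogeneous. Put
$y=x_1\cdots x_r$. For $a\in A_{\ge k}$, the Leibniz rule and \eqref{eq::kazhdan} give
\[
a*y1_\zeta=((\ad a)y)1_\zeta=\pm\varphi(a)1_\zeta ,
\]
where the sign depends only on the parities of the $x_i$.
\end{proof}

\begin{prop}\label{prop::skr}
The functor $\Wh_\zeta$ is an equivalence from $\mc C$ to the category of all
$W_\zeta$-modules, with inverse $Q_\zeta\otimes_{W_\zeta}-$.
\end{prop}

\begin{proof}
We show that $\Wh_\zeta$ preserves surjections. Let $0\to M'\to M\to M''\to0$ be exact
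in $\mc C$. Lift a vector of $\Wh_\zeta(M'')$ to $v\in M$, and choose $k$ with
$A_{>k}*v=0$. If $k>0$, then $a\mapsto a*v$ maps $A_k$ to $\Wh_\zeta(M')$. Write this
map as $\sum_i\varphi_i\otimes v_i$, and choose $y_i$ for $\varphi_i$ as in Lemma
\ref{lem::dual}. Then $v-\sum_iy_iv_i$ is another lift, and it is killed by
$A_{>k-1}$. Repeating this, we reach a lift in $\Wh_\zeta(M)$.

Thus $\Wh_\zeta$ is exact on $\mc C$. It commutes with direct sums, kills no non-zero
object, and sends $Q_\zeta$ to $W_\zeta$. So the unit
$V\to\Wh_\zeta(Q_\zeta\otimes_{W_\zeta}V)$ is bijective for free modules $V$, and hence
for all $V$. The counit then becomes bijective after applying $\Wh_\zeta$, so it is
bijective too.
\end{proof}

\subsection{Proof of Theorem B}
Let $M\in\mc C$. By (K1) for $\fl=\g_\oa$, the module $M$ lies in $\mc N(\zeta)$ if and
only if the $Z(\g_\oa)$-module $\Wh^0(\Res M)$ is finitely generated and locally
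finite, that is, finite dimensional. This space contains $\Wh_\zeta(M)$.

Conversely, suppose that $\Wh_\zeta(M)$ is finite dimensional. Put
$M_{\le k}=\{v\in M\mid A_{>k}*v=0\}$. The quotient $M_{\le k}/M_{\le k-1}$ embeds into
$\Hom_\C(A_k,\Wh_\zeta(M))$, so each $M_{\le k}$ is finite dimensional. By the PBW
theorem, $\Wh^0(\Res M)\subseteq M_{\le k}$ when $k$ is the sum of the degrees of a
homogeneous basis of $\mf m_\ob$. Hence $M\in\mc N(\zeta)$. The equivalence in Theorem
B now follows from Proposition \ref{prop::skr}.

Finally, let $M\in\mc C$ be simple. Then $\Res M$ is finitely generated, so it has a
simple quotient, which is some $Y_\mu$ by (K1). Thus $M$ embeds into the module
coinduced from $Y_\mu$. As a $\g_\oa$-module the latter has the form
$E\otimes Y_\mu\cong\Gamma(E\otimes\Delta(\mu))$, so it has finite length. Hence
$\Wh_\zeta(M)$ is finite dimensional. \qed

\section{The super Struktursatz}\label{sect::C}

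Recall that $\fl=\g_\oa$. The module $\Delta(\nu)$ is simple and projective by (O1),
and therefore also injective. The functor $\Ind$ is left adjoint to $\Res$, and it is
also right adjoint up to a twist by a one-dimensional module \cite{BF93}. So both
functors preserve projective and injective objects. In particular,
\[
T_E=\Ind(E\otimes\Delta(\nu))
\]
is projective and injective in $\mc O_\Lambda$, and
$\Gamma(T_E)\cong\Ind(E\otimes Y_\nu)$.

\begin{lem}\label{lem::projinj}
For a simple $L\in\mc O_\Lambda$, the following are equivalent:
{\rm(i)} $\Gamma(L)\ne0$; {\rm(ii)} $L$ is a quotient of some $T_E$;
{\rm(iii)} the projective cover $P$ of $L$ is injective.
\end{lem}

\begin{proof}
Assume (i). By Lemma \ref{lem::nonzero}, $\Res L$ contains some $\Delta(\mu)$. Choose
$E$ having $\mu-\nu$ as a weight. By (O2), the projective module $\Delta(\nu)$ is a
subquotient of $E^*\otimes\Res L$. Hence it maps non-trivially to $E^*\otimes\Res L$,
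and adjunction gives (ii). If (ii) holds, then $P$ is a summand of $T_E$, which gives
(iii). If (iii) holds, then $(\Res P)^\vee$ is projective, and so is free over
$U(\mf n_\oa^-)$. Its non-zero submodule $(\Res L)^\vee$ therefore contains a Verma
module. Thus $\Res L$ maps onto a dual Verma module, and (i) follows from Lemma
\ref{lem::basic}.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem B it suffices to prove the corresponding statements for $\Gamma$. Lemma
\ref{lem::projinj} shows that $\ker\Gamma=\mc I$. By Corollary \ref{cor::quot},
$\Gamma$ identifies $\mc O_\Lambda/\mc I$ with a full subcategory of $\mc N(\zeta)$
that contains all subquotients of the modules $\Gamma(T_E)$. Conversely, let
$M\in\mc O_\Lambda$, and choose a map $T_E\to M$ whose image contains the images of all
maps $T_{E'}\to M$. By projectivity and Lemma \ref{lem::projinj}, its cokernel lies in
$\mc I$. So $\Gamma(M)$ is a quotient of $\Gamma(T_E)$. This proves the first
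assertion.

Let $P,P'\in\mc O_\Lambda$ be projective. Since $P$ is a summand of $\Ind\Res P$,
adjunction reduces the second assertion to the bijectivity of
\[
\Gamma:\Hom_{\g_\oa}(P_0,P_0')\to\Hom_{\g_\oa}(\Gamma(P_0),\Gamma(P_0'))
\]
for projective $\g_\oa$-modules $P_0,P_0'$ with integral weights. We may assume that
$P_0$ and $P_0'$ have one and the same generalized central character. Their weights
then lie in one coset of $R$, and Proposition \ref{prop::end} applies to
$P_0\oplus P_0'$.
\end{proof}

\end{document}
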